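\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{On the $k$-Edge-Connected Spanning Multigraph Problem\\ for Small $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimum-cost $k$-edge-connected spanning multigraph problem ($k$-ECSM).
Repeating Christofides' algorithm gives an approximation factor of $\frac32$ for even $k$ and
$\frac32+\frac1{2k}$ for odd $k$. Iterative relaxation [Kumar and Swamy, FOCS 2025] does better
when $k\ge 6$. For $k=3,4,5$, the classical factors $\frac53$, $\frac32$, $\frac85$ have stood for
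over thirty years, apart from the minute gain inherited from the metric TSP.
We improve all three, to $1.579$, $1.434$ and $1.471$, and we obtain a small improvement for $k=7$.
The algorithm is randomized, and the guarantees hold against the cut LP relaxation.
Consequently, the best factor valid for all $k$ drops from $\frac53$ to $1.579$, and both the
approximation factor and the integrality ratio are below $1.471$ for every $k\ge4$.
Our main tool is the \emph{unified correction vector} that Gao introduced for the $s$-$t$ path TSP.
We also give an instance that limits two ways of simplifying or sharpening the method.
\end{abstract}

\section{Introduction}

Designing a cheap network that survives edge failures is a basic problem in Combinatorial
Optimization. In the \emph{$k$-edge-connected spanning multigraph problem} ($k$-ECSM), we are given a
connected graph with nonnegative edge costs. We may buy any number of copies of each edge, and we
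seek a $k$-edge-connected spanning multigraph of minimum cost. The case $k=1$ is the minimum spanning
tree problem. The case $k=2$ is closely tied to the metric Traveling Salesman Problem (TSP), and for
every $k$ the natural LP relaxation is a scaled copy of the Held-Karp relaxation.

The classical algorithm goes back to Frederickson and J\'aJ\'a \cite{FJ82} and to Goemans and
Bertsimas \cite{GB93}. It takes $\lfloor k/2\rfloor$ copies of a Christofides tour, plus a spanning
tree if $k$ is odd. Its approximation factor is $\frac32$ for even $k$ and $\frac32+\frac1{2k}$ for
odd $k$. The improved TSP bounds of \cite{KKO22,GKL24} lower these factors by an amount of the order
of $10^{-34}$. Pritchard \cite{Pri10} conjectured that a factor of $1+O(1/k)$ is possible.
Karlin, Klein, Oveis Gharan and Zhang \cite{KKOZ22} obtained $1+\frac{5.06}{\sqrt k}$, and
Hershkowitz, Klein and Zenklusen \cite{HKZ24} proved the conjecture with the factor $1+\frac{10}k$.
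Kumar and Swamy \cite{KS25} then reached $1+\frac2k$ for even $k$ and $1+\frac3k$ for odd $k$.

These results beat the classical algorithm exactly when $k\ge6$. They leave open whether it can be
beaten, other than through the TSP, for $k=3,4,5$. These three values carry the worst known factors
over all $k$, together with $k=2$. We answer the question positively for all three.

\begin{theorem}\label{thm:main}
Let
\[
\rho_3=\frac43+\frac{2}{3\eu},\qquad
\rho_4=\frac54+\frac1{2\eu},\qquad
\rho_5=\frac65+\frac2{\eu^2},\qquad
\rho_7=\frac87+\frac{40}{7\eu^3}.
\]
For $k\in\{3,4,5,7\}$ and any fixed $\epsilon>0$, a randomized polynomial-time algorithm returns a
$k$-edge-connected spanning multigraph whose expected cost is at most $\rho_k+\epsilon$ times the
optimal value of the cut LP relaxation.
\end{theorem}

The table compares this with earlier work, ignoring the gain from \cite{KKO22,GKL24}.
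\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $3$ & $4$ & $5$ & $7$\\ \hline
Previous factor \cite{FJ82,GB93,KS25} & $\frac53>1.666$ & $1.5$ & $1.6$ & $\frac{10}7>1.4285$\\ \hline
Theorem \ref{thm:main} & $1.579$ & $1.434$ & $1.471$ & $1.4274$\\ \hline
\end{tabular}
\end{center}
Together with \cite{KS25}, the theorem places $k$-ECSM below $1.471$ for every $k\ge4$. We do not
reach $\frac32$ for $k=3$, and we obtain no improvement for $k=2$, $k=6$ or $k\ge8$.

Our method comes from the $s$-$t$ path TSP. There, An, Kleinberg and Shmoys \cite{AKS12} and
Seb\H{o} \cite{Seb13} sample a spanning tree from an LP solution and repair the cuts on which a
fractional $T$-join falls short. Gao \cite{Gao15} showed that each such cut can be repaired with its
\emph{minimum-cost edge}. Following Seb\H{o}, he pays for these edges with trees that cross the cut
exactly once. Two properties make this correction vector suitable for $k$-ECSM. It is supported on
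one edge per cut, so it can be bought outright. Also, its cost does not depend on the tree, so
\emph{every} tree that crosses the cut once can pay a part of it.

We sample $m$ trees and aim for connectivity $2m-1$. A cut that lacks $d$ edges is then crossed
exactly once by at least $d+1$ of the trees. We buy $d$ copies of its minimum-cost edge and divide
the bill among those trees. A $T$-join raises the connectivity from $2m-1$ to $2m$.

The closest earlier algorithm is that of \cite{KKOZ22}. It also samples about $k/2$ maximum-entropy
trees, describes cut sizes as sums of Bernoulli variables, and adds edges for the fundamental cuts
that turn out to be small. We take this sampling framework from them. Their repair step is designed
for large $k$ and uses $\Theta(\sqrt k)$ further spanning trees. What is new here is the exact
correction, the division of its cost among the trees, and its combination with the parity step.

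Section \ref{sec:pre} collects notation and known tools. Section \ref{sec:cv} defines the correction
vector and proves Theorem \ref{thm:main}. Section \ref{sec:LP} derives bounds on integrality ratios,
also for the version with terminals. Section \ref{sec:ex} presents the limiting instance.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be the metric completion of the input graph, with costs $c$, and let $n=|V|\ge3$.
(Smaller instances are trivial.) We may work in $G$. Indeed, replacing an edge of $G$ by a shortest
path of the input graph preserves its cost, and the path crosses every cut that the edge crosses.
This applies to fractional solutions as well.

Fix a vertex $r$. A \emph{cut} is a nonempty set $Q\subseteq V\setminus\{r\}$. For $U\subseteq V$,
we write $\delta(U)$ for the edges with exactly one end in $U$, and $E(U)$ for the edges with both
ends in $U$. For a vector $x$ and an edge set $D$, let $x(D)=\sum_{e\in D}x_e$ and
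$c(x)=\sum_e c_ex_e$. We identify a multigraph with its vector of edge multiplicities. Thus $H$ is
$k$-edge-connected if and only if $H(\delta(Q))\ge k$ for every cut $Q$. The incidence vector of an
edge $e$ is $\mathcal X^e$, and $\Po(\mu)$ is a Poisson variable of mean $\mu$.

\subsection{Linear programs}

The cut relaxation of $k$-ECSM is
\[
\textbf{(L.P.1)}\qquad \min\{\,c(x):\ x(\delta(Q))\ge k \text{ for every cut } Q,\ \ x\ge0\,\},
\]
and the Held-Karp relaxation is
\[
\textbf{(L.P.2)}\qquad \min\{\,c(x):\ x(\delta(Q))\ge 2 \text{ for every cut } Q,\ \
x(\delta(v))=2\ \ \forall v\in V,\ \ x\ge0\,\}.
\]
Throughout, $x^*$ is an optimal extreme point of (L.P.2). It can be computed in polynomial time.
We use the parsimonious property in the following form.

\begin{lemma}[\cite{GB93}]\label{lem:pars}
Let $c$ be metric and let $R\subseteq V$ with $|R|\ge2$. Consider minimizing $c(x)$ over $x\ge0$
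subject to $x(\delta(Q))\ge2$ for every cut $Q$ that separates two vertices of $R$. Some optimal
solution has $x(\delta(v))=2$ for $v\in R$ and $x(\delta(v))=0$ for $v\notin R$.
\end{lemma}

Taking $R=V$ and scaling, we get
\begin{equation}\label{eq:LP}
Opt(LP_1)=\tfrac k2\,c(x^*).
\end{equation}

As in \cite{KKOZ22}, we split one vertex. Let $G'=(V',E')$ arise from $G$ by replacing $r$ with two
nonadjacent vertices $s$ and $t$. Each edge $rv$ is replaced by $sv$ and $tv$, both of cost $c_{rv}$.
Put $x'_{sv}=x'_{tv}=\frac12x^*_{rv}$, and $x'_e=x^*_e$ on all other edges.

\begin{lemma}\label{lem:polytope}
The vector $x'$ lies in the spanning tree polytope of $G'$.
\end{lemma}
\begin{proof}
The degree constraints give $x'(E')=n=|V'|-1$. Let $\emptyset\ne U\subsetneq V'$, and let $W$ be its
image in $V$. If $W\ne V$, then
\[
x'(E'(U))\le x^*(E(W))=|W|-\tfrac12x^*(\delta(W))\le|U|-1 .
\]
If $W=V$, then $U$ omits exactly one of $s$ and $t$, and $x'(E'(U))=n-1=|U|-1$.
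\end{proof}

\subsection{$T$-joins}

For $T\subseteq V$ with $|T|$ even, a \emph{$T$-join} is an edge set whose odd-degree vertices are
exactly $T$. By Edmonds and Johnson \cite{EJ73}, a minimum-cost $T$-join can be found in polynomial
time. Its cost is at most $c(y)$ for every $y\ge0$ with $y(\delta(Q))\ge1$ whenever $|Q\cap T|$ is
odd. The choice $y=\frac12x^*$ gives Wolsey's bound.

\begin{lemma}[\cite{Wol80}]\label{lem:join}
For every $T\subseteq V$ with $|T|$ even, some $T$-join costs at most $\frac12c(x^*)$.
\end{lemma}

\subsection{Random spanning trees}

Given positive edge weights $\lambda$ on a connected graph, a \emph{$\lambda$-uniform tree} is a
random spanning tree $K$ drawn with probability proportional to $\prod_{e\in K}\lambda_e$.

\begin{lemma}[\cite{AGMOS17}]\label{lem:entropy}
Let $z$ be a point of the spanning tree polytope, let $z_{\min}$ be its least positive entry, and let
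$\theta>0$. One can compute weights $\lambda$ on the support of $z$ such that the $\lambda$-uniform
tree $K$ satisfies $\Pr(e\in K)\le(1+\theta)z_e$ for every edge $e$. Computing $\lambda$ and sampling
$K$ take time polynomial in the size of the graph, $\log(1/z_{\min})$ and $1/\theta$.
\end{lemma}

A \emph{Bernoulli sum} is a random variable distributed as a sum of finitely many independent
$\{0,1\}$-variables. The next fact is well known and is central in \cite{KKO22,KKOZ22}. Its proof is
short, so we include it.

\begin{lemma}\label{lem:bern}
Let $K$ be a $\lambda$-uniform tree, and let $D$ be an edge set that meets every spanning tree. Then
$|K\cap D|-1$ is a Bernoulli sum.
\end{lemma}
\begin{proof}
Let $L$ be the $\lambda$-weighted Laplacian of the graph, and let $L_D$ be that of the edges in $D$.
Delete the row and the column of one fixed vertex from both. Then $L$ is positive definite and
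$0\preceq L_D\preceq L$. Hence the eigenvalues $b_i$ of $L^{-1/2}L_DL^{-1/2}$ lie in $[0,1]$. By the
matrix-tree theorem,
\[
\E\big(\xi^{|K\cap D|}\big)=\frac{\det(L+(\xi-1)L_D)}{\det L}=\prod_i(1-b_i+b_i\xi).
\]
So $|K\cap D|$ is a Bernoulli sum with success probabilities $b_i$. It never equals zero, so one of
the $b_i$ equals one. Removing that factor proves the claim.
\end{proof}

\begin{lemma}[\cite{Hoe56}]\label{lem:hoeff}
Let $M$ be a Bernoulli sum with mean $\mu$, and let $j$ be an integer with $0\le j\le\mu-1$. Then
$\Pr(M\le j)\le\Pr(\Po(\mu)\le j)$.
\end{lemma}
\begin{proof}
Suppose that $M$ has $N$ summands. Theorem 4 of \cite{Hoe56} states that, in this range of $j$, the
probability $\Pr(M\le j)$ is at most the corresponding probability for the binomial distribution with
parameters $N$ and $\mu/N$. Append summands that are always zero, and let $N\to\infty$.
\end{proof}

\subsection{Christofides' algorithm for $k$-ECSM}

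We recall the classical bound in the units used below.

\begin{theorem}[\cite{FJ82,GB93}]
One can find a solution of cost at most $\frac32Opt(LP_1)$ for even $k$, and at most
$(\frac32+\frac1{2k})Opt(LP_1)$ for odd $k$, in polynomial time.
\end{theorem}
\begin{proof}
A minimum spanning tree costs at most $c(x^*)$, by Lemma \ref{lem:polytope}. Adding a join for its
odd-degree vertices gives a $2$-edge-connected multigraph of cost at most $\frac32c(x^*)$. Take
$\lfloor k/2\rfloor$ copies of this multigraph, add one more tree if $k$ is odd, and apply
\eqref{eq:LP}.
\end{proof}

For $k=3$ this solution consists of two trees and a join, and it costs up to $(2+\frac12)c(x^*)$.
In the next section the term $\frac12$ is replaced by $\frac1\eu$.

\section{Correction vector}\label{sec:cv}

Fix a small constant $0<\eta<1$. Apply Lemma \ref{lem:entropy} to $x'$ with $\theta=\eta/n$, and
sample a $\lambda$-uniform tree $K$ of $G'$. Identifying $s$ with $t$ turns $K$ into a connected
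spanning multigraph $S$ of $G$ with $n$ edges. We call $S$ a \emph{random $1$-tree}.

\begin{lemma}\label{lem:onetree}
A random $1$-tree $S$ has the following properties.
\begin{itemize}
\item[(i)] $\E(c(S))\le(1+\eta)c(x^*)$.
\item[(ii)] For every cut $Q$, the variable $S(\delta(Q))-1$ is a Bernoulli sum with mean at least
$1-\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p_e=\Pr(e\in K)$. Then $p\le(1+\theta)x'$ and $c(x')=c(x^*)$, which gives (i).

For (ii), let $D$ be the set of edges of $G'$ that leave $Q$. Then $S(\delta(Q))=|K\cap D|$, and $D$
meets every spanning tree of $G'$. So Lemma \ref{lem:bern} applies. Since $p(E')=x'(E')=n$ and
$x'(D)=x^*(\delta(Q))\ge2$,
\[
p(D)=n-p(E'\setminus D)\ge n-(1+\theta)(n-x'(D))\ge x'(D)-\theta n\ge2-\eta .\qedhere
\]
\end{proof}

For every cut $Q$, fix a minimum-cost edge $e_Q$ in $\delta(Q)$. Borrowing a term from \cite{SvZ19},
we call $Q$ \emph{lonely} in $S$ if $S(\delta(Q))=1$. Let $\mathcal L(S)$ be the set of these cuts.
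The next lemma is the charging argument of \cite{Seb13} and \cite[Section 3.2]{Gao15}.

\begin{lemma}\label{lem:inj}
Let $S$ be a connected spanning multigraph. Then $\mathcal L(S)$ can be listed in polynomial time,
and
\[
\sum_{Q\in\mathcal L(S)}c(e_Q)\le c(S).
\]
\end{lemma}
\begin{proof}
Let $Q\in\mathcal L(S)$, and let $g_Q$ be the only edge of $S$ in $\delta(Q)$. Deleting $g_Q$ from
$S$ leaves at most two components, and it leaves no edge in $\delta(Q)$. So $g_Q$ is a bridge, and
$Q$ is the component that avoids $r$. Hence $Q\mapsto g_Q$ is a bijection from $\mathcal L(S)$ to the
bridges of $S$. Finally, $c(e_Q)\le c(g_Q)$.
\end{proof}

Let $m\ge2$ be a fixed integer. Let $S_1,\dots,S_m$ be independent random $1$-trees, and put
$H=S_1+\dots+S_m$. The \emph{deficit} of a cut $Q$ is
\[
d(Q)=\max\{0,\ 2m-1-H(\delta(Q))\}.
\]
We call $Q$ \emph{narrow} if $d(Q)>0$. Our correction vector buys the whole deficit of each narrow
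cut on its minimum-cost edge.

\medskip
\noindent\textbf{Correction vector:}
\[
f=\sum_{Q\text{ narrow}}d(Q)\,\mathcal X^{e_Q}.
\]

\noindent\textbf{Algorithm for $k\in\{2m-1,\,2m\}$:}\\
Compute $x^*$, sample $S_1,\dots,S_m$, and form $H$ and $f$. If $k=2m-1$, return $H+f$. If $k=2m$,
let $T$ be the set of odd-degree vertices of $H+f$, compute a minimum-cost $T$-join $F$, and return
$H+f+F$.
\medskip

There are exponentially many cuts. The following observation shows that only polynomially many are
narrow, and it also determines how their cost is divided. Let $\ell(Q)$ be the number of indices $i$
such that $Q$ is lonely in $S_i$.

\begin{lemma}\label{lem:share}
Every narrow cut $Q$ satisfies $\ell(Q)\ge d(Q)+1$.
\end{lemma}
\begin{proof}
Every $S_i$ is connected, so it has at least two edges in $\delta(Q)$ unless $Q$ is lonely in it.
Thus $2m-1-d(Q)=H(\delta(Q))\ge2m-\ell(Q)$.
\end{proof}

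\begin{lemma}\label{lem:feas}
The vector $f$ can be computed in polynomial time, and $H+f$ is $(2m-1)$-edge-connected.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:share}, every narrow cut belongs to some $\mathcal L(S_i)$. These families can be
listed by Lemma \ref{lem:inj}. The vector $f$ is integral and nonnegative, and
$f(\delta(Q))\ge d(Q)$ for every cut $Q$.
\end{proof}

We turn to the cost of $f$. Define a function $\varphi$ on the nonnegative integers by
\[
\varphi(a)=\frac{m-1-a}{m-a}\quad\text{for } a\le m-2,\qquad \varphi(a)=0\quad\text{for } a\ge m-1.
\]
For an index $i$ and a cut $Q$, let
\[
M_i(Q)=\sum_{j\ne i}\big(S_j(\delta(Q))-1\big).
\]

\begin{lemma}\label{lem:charge}
For every outcome of the sampling,
\[
c(f)\le\sum_{i=1}^m\ \sum_{Q\in\mathcal L(S_i)}\varphi(M_i(Q))\,c(e_Q).
\]
\end{lemma}
\begin{proof}
Divide the cost $d(Q)c(e_Q)$ of each narrow cut $Q$ equally among the $\ell(Q)$ indices $i$ for which
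$Q\in\mathcal L(S_i)$. By Lemma \ref{lem:share}, each part is at most
$\frac{d(Q)}{d(Q)+1}\,c(e_Q)$. If $Q\in\mathcal L(S_i)$, then $H(\delta(Q))=m+M_i(Q)$. Hence
$d(Q)=\max\{0,\,m-1-M_i(Q)\}$, and so $\frac{d(Q)}{d(Q)+1}=\varphi(M_i(Q))$.
\end{proof}

Put
\begin{equation}\label{eq:gamma}
\gamma_m=m\,\E\big(\varphi(\Po(m-1))\big)
=m\,\eu^{-(m-1)}\sum_{a=0}^{m-2}\frac{(m-1)^a}{a!}\cdot\frac{m-1-a}{m-a}.
\end{equation}

\begin{lemma}\label{lem:prob}
For every fixed cut $Q$ and every index $i$,
\[
\E\big(\varphi(M_i(Q))\big)\le(1-\eta)^{1-m}\,\frac{\gamma_m}{m}.
\]
\end{lemma}
\begin{proof}
Write $M=M_i(Q)$. By Lemma \ref{lem:onetree}(ii) and the independence of the $1$-trees, $M$ is a
Bernoulli sum with mean at least $(m-1)(1-\eta)$. Let $B$ be a binomial variable with parameters
$m-1$ and $\eta$, independent of $M$. Then $M+B$ is a Bernoulli sum with mean $\mu\ge m-1$.
For $0\le j\le m-2$ we have $j\le\mu-1$, so Lemma \ref{lem:hoeff} gives
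\begin{align*}
(1-\eta)^{m-1}\Pr(M\le j)&=\Pr(M\le j,\ B=0)\ \le\ \Pr(M+B\le j)\\
&\le\Pr(\Po(\mu)\le j)\ \le\ \Pr(\Po(m-1)\le j).
\end{align*}
Every random variable $X$ with values in the nonnegative integers satisfies
\[
\E(\varphi(X))=\sum_{j=0}^{m-2}\big(\varphi(j)-\varphi(j+1)\big)\Pr(X\le j).
\]
The coefficients $\varphi(j)-\varphi(j+1)=\frac1{(m-j)(m-j-1)}$ are positive. Apply this identity to
$X=M$ and to $X=\Po(m-1)$, and compare term by term.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\kappa=(1+\eta)(1-\eta)^{1-m}$. Then $\E(c(H+f))\le\kappa\,(m+\gamma_m)\,c(x^*)$.
\end{lemma}
\begin{proof}
Fix $i$ and condition on $S_i$. This fixes the family $\mathcal L(S_i)$. It does not change the
distribution of $M_i(Q)$ for any cut $Q$, because $M_i(Q)$ depends only on the other $1$-trees.
By Lemmas \ref{lem:prob} and \ref{lem:inj},
\[
\E\Big(\sum_{Q\in\mathcal L(S_i)}\varphi(M_i(Q))\,c(e_Q)\ \Big|\ S_i\Big)
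\le(1-\eta)^{1-m}\,\frac{\gamma_m}m\,c(S_i).
\]
Take expectations and sum over $i$. Lemmas \ref{lem:charge} and \ref{lem:onetree}(i) then give
$\E(c(f))\le\kappa\,\gamma_m\,c(x^*)$. Moreover, $\E(c(H))\le(1+\eta)\,m\,c(x^*)\le\kappa\,m\,c(x^*)$.
\end{proof}

\begin{remark}
For $m=2$ the argument reads as follows. A cut needs correction only if it is lonely in both $S_1$
and $S_2$. The minimum-cost edges of the lonely cuts of $S_1$ cost at most $c(S_1)$ in total. Up to
the error caused by $\eta$, each of these cuts is lonely in $S_2$ with probability at most $1/\eu$.
\end{remark}

\subsection{Odd connectivity via the correction vector}

\begin{theorem}\label{thm:odd}
For $k=2m-1$, the algorithm returns a feasible solution of expected cost at most
\[
\kappa\,\frac{2(m+\gamma_m)}{2m-1}\,Opt(LP_1).
\]
\end{theorem}
\begin{proof}
Feasibility is Lemma \ref{lem:feas}. The cost bound follows from Lemma \ref{lem:cost} and
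\eqref{eq:LP}.
\end{proof}

Evaluating \eqref{eq:gamma}, we find
\[
\gamma_2=\frac2\eu\cdot\frac12=\frac1\eu,\qquad
\gamma_3=\frac3{\eu^2}\Big(\frac23+2\cdot\frac12\Big)=\frac5{\eu^2},\qquad
\gamma_4=\frac4{\eu^3}\Big(\frac34+3\cdot\frac23+\frac92\cdot\frac12\Big)=\frac{20}{\eu^3}.
\]
The corresponding values of $\frac{2(m+\gamma_m)}{2m-1}$ are
\[
\rho_3=1.57858\ldots,\qquad \rho_5=1.47067\ldots,\qquad \rho_7=1.42735\ldots.
\]
Since $\kappa\to1$ as $\eta\to0$, this proves Theorem \ref{thm:main} for $k=3,5,7$.

\subsection{Even connectivity via the correction vector and a $T$-join}

\begin{theorem}\label{thm:even}
For $k=2m$, the algorithm returns a feasible solution of expected cost at most
\[
\kappa\,\frac{m+\gamma_m+\frac12}{m}\,Opt(LP_1).
\]
\end{theorem}
\begin{proof}
All degrees of $H+f+F$ are even, so it has an even number of edges in every cut. By Lemma
\ref{lem:feas} this number is at least $2m-1$, and therefore it is at least $2m$. Lemma
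\ref{lem:join} holds for every $T$, so $c(F)\le\frac12c(x^*)$ in every outcome. Now apply Lemma
\ref{lem:cost} and \eqref{eq:LP}.
\end{proof}

For $m=2$ the fraction equals $\frac54+\frac1{2\eu}=\rho_4=1.43393\ldots$. This completes the proof
of Theorem \ref{thm:main}.

\section{Integrality ratios of the linear programming relaxation}\label{sec:LP}

Let $\alpha_k$ be the integrality ratio of (L.P.1), that is, the supremum over all instances of the
optimal integral cost divided by $Opt(LP_1)$. Kumar and Swamy \cite{KS25} round (L.P.1) in polynomial
time within a factor of $1+\frac2k$ for even $k$ and $1+\frac3k$ for odd $k$. Their factor is at most
$\frac{10}7$ for every $k\ge6$. Combining it with Theorem \ref{thm:main} gives bounds that are uniform
in $k$.

\begin{corollary}\label{cor:uniform}
We have $\alpha_k\le\rho_k$ for $k\in\{3,4,5,7\}$. Moreover, $k$-ECSM has an approximation factor and
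an integrality ratio below $1.579$ for every $k\ge2$, and below $1.471$ for every $k\ge4$.
\end{corollary}
\begin{proof}
The optimal integral cost is at most the expected cost of the algorithm, for every $\epsilon>0$. This
gives the first claim. For the second, use Christofides' algorithm when $k=2$, Theorem \ref{thm:main}
when $k=3,4,5$, and \cite{KS25} when $k\ge6$.
\end{proof}

For comparison, the usual example of a cycle shows that $\alpha_k\ge1+\frac1k$ for odd $k$. Let the
input be a cycle on $n$ vertices with unit costs. The value $k/2$ on every edge is feasible for the
LP. Any two edges form a cut, so an integral solution has multiplicity at least $\frac{k+1}2$ on all
edges but one. The ratio is therefore at least $\frac{(n-1)(k+1)}{nk}$. In particular,
\[
\tfrac43\le\alpha_3<1.579\qquad\text{and}\qquad\tfrac65\le\alpha_5<1.471 .
\]

The same upper bounds hold when only a set $R$ of terminals has to be connected. In this version,
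both the problem and its LP require $k$ edges in each cut that separates two terminals.

\begin{corollary}
Theorem \ref{thm:main} also holds for the version with terminals.
\end{corollary}
\begin{proof}
If $|R|=2$, then $k$ copies of a shortest path between the terminals attain the LP value. Otherwise,
by Lemma \ref{lem:pars}, the LP value equals the optimal value of (L.P.1) on the complete metric graph
induced by $R$. Run the algorithm on that graph, and replace each edge of the output by a shortest
path of the input graph.
\end{proof}

\section{Counterexample to two approaches}\label{sec:ex}

The analysis for $k=3$ suggests two questions.
\begin{itemize}
\item The algorithms of \cite{AKS12,Seb13,Gao15} accept any convex decomposition of the LP solution.
Could we also sample $S_1$ and $S_2$ from an arbitrary decomposition of $x^*$?
\item Replacing $\gamma_2=\frac1\eu$ by $\frac14$ would give the factor $\frac32$. Could this be done
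by improving the bound of Lemma \ref{lem:prob} for each single cut?
\end{itemize}
One instance answers both negatively. Let $G$ be the complete graph on $n\ge7$ vertices with unit
costs. The vector with $x^*_e=\frac2{n-1}$ on every edge is optimal for (L.P.2), and
$Opt(LP_1)=\frac32n$ for $k=3$. (Our analysis used that $x^*$ is an extreme point only to bound its
encoding length.)

For the first question, let $S$ consist of a uniformly random spanning star and a uniformly random
edge between two of its leaves. Then $S$ is connected and has $n$ edges, and $\E(S)=x^*$ by symmetry.

\begin{lemma}
If $S_1$ and $S_2$ are drawn from this distribution, then every $3$-edge-connected multigraph that
contains $S_1+S_2$ costs at least $\frac52n-3$.
\end{lemma}
\begin{proof}
Each $S_i$ has $n-3$ vertices of degree one. So at least $n-6$ vertices have degree two in $S_1+S_2$.
Each of them needs another edge, and one edge serves at most two of them. The total cost is at least
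$2n+\frac{n-6}2$.
\end{proof}

With this decomposition, no correction of any kind beats $\frac53$ as $n\to\infty$. The choice of
distribution is thus essential.

For the second question, let $S$ consist of a uniform spanning tree on $V\setminus\{r\}$ and two
independent, uniformly random edges at $r$. Again $\E(S)=x^*$. This distribution is a limit of
$\lambda$-uniform distributions on $G'$, obtained by letting a common weight on the edges at $s$ and
$t$ tend to zero. Fix $v\ne r$. By the Pr\"ufer code, $v$ is a leaf of the tree with probability
$(1-\frac1{n-1})^{n-3}$. Hence the cut $\{v\}$ is lonely in $S$ with probability
\[
\Big(1-\frac1{n-1}\Big)^{n-1}\longrightarrow\ \frac1\eu .
\]
So Lemma \ref{lem:prob} is asymptotically tight for $m=2$. To reach $\frac32$ along these lines, one
would have to show that many lonely cuts of $S_1$ are far from this extreme case, or let one edge
correct several cuts. Whether $3$-ECSM has a $\frac32$-approximation algorithm remains open.

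\end{document}
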